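\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{balder}{Balder's Theorem}
\newtheorem*{mct}{Monotone Class Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\A}{\mathsf A}
\newcommand{\F}{\mathsf F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\WFB}{W^{\mathrm{FB}}}
\DeclareMathOperator{\sm}{softmax}
\DeclareMathOperator{\clip}{clip}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\nobreak\noindent}

\title{Efficient Collective Decisions under Dispersed Information:\\ One Mechanism for All Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

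\begin{abstract}
A large group must choose among several alternatives. Its members have conflicting interests, and what each of them wants depends on information held by the others. Can one procedure, fixed without knowledge of the prior or the payoffs, make the choice that the group would make if fully informed? We construct a budget-balanced mechanism with quadratic charges that has a unique rationalizable outcome on every type space. When types are independent draws given an unknown state, its limiting welfare is at least what any mechanism can guarantee in equilibrium, even one tailored to the environment and allowed large transfers. For generic payoffs, and for all private values, this is the full-information utilitarian optimum. With $n$ agents, a cap $B_n$ on individual transfers is enough if and only if $nB_n\to\infty$. The construction also implements the full-information outcome of majority rule and other voting rules.
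\end{abstract}

\section{Introduction}

A group adopts its decision procedure before it knows what it will have to decide. It would like the procedure to select what is best for its members, to need neither outside funds nor large payments, and to work without being recalibrated to each issue. Eguia, Immorlica, Lalley, Ligett, Weyl and Xefteris (2023) ask whether such a procedure exists. They show that a quadratic-transfers mechanism (QTM) is one, in large groups whose members know their own values and draw them independently from a commonly known distribution. In that setting everybody knows in advance which alternative is almost certain to be efficient. In many decisions nobody does. A member is unsure of what the others want, and also of what she would want if she knew what they know. We answer the question for such decisions.

Uncertainty about other people's values can be handled by known methods. Quadratic voting loses some efficiency under it (Weyl 2017), but a smoothed VCG mechanism is truthful, nearly efficient and cheap (Huang and Kannan 2012). The real obstacle is interdependence of values. Exact efficiency is then generally out of reach (Jehiel and Moldovanu 2001), and adding up the agents' willingness to pay can select the worst alternative almost surely (Example~\ref{ex}). Majority voting aggregates information if the state moves all preferences in the same direction (Feddersen and Pesendorfer 1997), and can fail otherwise (Bhattacharya 2013).

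A designer who knows the prior and the payoffs can do better. She can buy the information of individually small agents cheaply (McLean and Postlewaite 2002, 2015) and remove unwanted equilibria (Abreu and Matsushima 1992). But she must rebuild the mechanism for each environment. Procedures that dispense with this knowledge are available for two alternatives and preferences that move together with the state (Schoenebeck and Tao 2021), or when data on the state arrive after the decision (Monroe and Waggoner 2024; Bergemann et al.\ 2024). The closest result is that of Matsushima (2008), whose detail-free mechanism implements full-information competitive allocations in large markets. With private goods, an agent's report can be used to set the terms faced by other agents while leaving her own terms alone. A public decision allows no such separation.

We show that knowing the environment is asymptotically worth nothing to the designer. We allow any finite number of alternatives, general spaces of states and types, and any bounded dependence of payoffs on both. We construct a sequence of mechanisms, depending only on the numbers of agents and alternatives and on a cap on transfers, with the following properties. Transfers balance and respect the cap at every message profile. Every type has exactly one rationalizable message, whatever the prior. In every environment with conditionally independent types, welfare converges to an explicit benchmark. Under a standard absolute continuity condition, no mechanism guarantees more than this benchmark. The benchmark is the full-information optimum for generic payoffs. Finally, the cap can be any sequence that is large relative to $1/n$, and no smaller order will do. To our knowledge, no such result was available for public decisions.

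The main idea is to ask agents for their valuations, but to base the decision on their \emph{forecasts} of each other's answers. Forecasts can be rewarded with money, as in peer prediction (Prelec 2004; Miller, Resnick and Zeckhauser 2005), and so they resist manipulation. We show that every population average can be recovered from finitely many average forecasts, with an error bound that holds under all common priors. The recovery scheme is Landweber's (1951) iteration, applied to the iterated expectations studied by Samet (1998).\footnote{Forecasts of other people's answers are used to aggregate the information of disinterested respondents by Prelec, Seung and McCoy (2017), Palley and Soll (2019), and Chen, Mueller-Frank and Pai (2021). The first two steps of our iteration give the minimal pivoting formula of Palley and Soll. Identification in those papers needs conditions on the signals. We need none at this step, because our target is itself a population average.} Two other ingredients come from Abreu and Matsushima (1992) and Bergemann, Morris and Takahashi (2017): eliciting a hierarchy of preferences through lotteries of rapidly decreasing weight, and the observation that types with the same hierarchy can always pool.

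Our mechanism is far more elaborate than QTM and relies on a common prior. The results identify what a fixed procedure can achieve. They are not a proposal for a ballot.

\section{Model Assumptions and Main Results}\label{sec:model}

A group of $n$ agents chooses an alternative from $[m]=\{1,\dots,m\}$, where $m\ge2$. All spaces of states and types are standard Borel, and all functions on them are Borel. We write $\Delta(X)$ for the probability measures on $X$, with the weak topology when $X$ is a compact metric space.

An \emph{economy} consists of a space $\Omega=\Omega_0\times T_1\times\dots\times T_n$, a common prior on $\Omega$, and payoff functions $u^i:\Omega\to[0,1]^m$. Agent $i$ observes only her type $t_i$. Her belief about the other coordinates is a fixed regular conditional probability given $t_i$. If $k$ is chosen and she receives $\tau_i$, her utility is $u^i_k(\omega)+\tau_i$.

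A \emph{mechanism} gives each agent a compact metric space of messages. It maps message profiles continuously to a lottery $p\in\Delta([m])$ and to transfers $\tau_1,\dots,\tau_n$. This covers all finite mechanisms and excludes integer games. The mechanism is \emph{balanced} if $\sum_i\tau_i=0$, and it has \emph{budget} $B$ if $|\tau_i|\le B$ for all $i$, in both cases at every message profile. The \emph{welfare} of a strategy profile is $E[\frac1n\sum_iu^i\cdot p]$.

An \emph{equilibrium} is a profile of behavioral strategies in which almost every type plays only best responses. A \emph{conjecture} of a type is a joint distribution of $\omega$ and the others' messages whose marginal on $\Omega$ is her belief. In each round of iterated elimination, a type keeps the messages that are best responses to some conjecture concentrated on messages that the others' types kept in the previous round. Messages that survive every round are \emph{rationalizable} (Dekel, Fudenberg and Morris 2007). A mechanism is \emph{solvable} in an economy if each type has exactly one rationalizable message, these messages form a strict equilibrium, and every equilibrium agrees with this one almost surely.

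Large groups are described by an \emph{environment} $(T,\Theta,P,u)$. Here $P$ is a distribution of a type $t\in T$ and a state $\theta\in\Theta$, and $u:T\times\Theta\to[0,1]^m$. Let $\mu$ and $\pi$ be the marginals of $P$ on $T$ and $\Theta$. Fix conditional distributions $\mu_\theta$ of $t$ given $\theta$, and $\rho_t$ of $\theta$ given $t$. In the $n$-agent \emph{sample economy}, $\theta$ is drawn from $\pi$, the types are drawn independently from $\mu_\theta$, and $u^i=u(t_i,\theta)$. A type may combine tastes and signals in any way.

Values are \emph{private} if $u$ does not depend on $\theta$. The model of Eguia et al.\ (2023) is the case in which $\Theta$ is a single point. The environment is \emph{dominated} if $\mu_\theta\ll\mu$ for almost every $\theta$. This holds if $T$ or $\Theta$ is countable, or if the $\mu_\theta$ have densities with respect to a common $\sigma$-finite measure.

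Let $w(\theta)=\int u(t,\theta)\,\mu_\theta(dt)$. The full-information utilitarian optimum is
\[
\WFB=E\max_kw_k(\theta).
\]
It cannot always be guaranteed, because types with different information may have identical preferences over everything a mechanism can offer. To describe what can be guaranteed, put $v_0=1$ and $v_k=u_k-\frac1m\sum_lu_l$ for $k\in[m]$, and write $v=(v_1,\dots,v_m)$. For bounded functions, define the \emph{average} and \emph{forecast} operators
\[
(\A f)(\theta)=\int f(t)\,\mu_\theta(dt),\qquad (\F g)(t)=\int g(t,\theta)\,\rho_t(d\theta).
\]
Let $(\cS,\cG)$ be the smallest pair of $\sigma$-algebras on $T$ and $\Theta$ such that
\begin{align}
&\A f\text{ is $\cG$-measurable for all bounded $\cS$-measurable }f,\label{C1}\\
&\F(v_kh)\text{ is $\cS$-measurable for all bounded $\cG$-measurable }h\text{ and }0\le k\le m.\label{C2}
\end{align}
It exists because the Borel pair has these properties and intersections preserve them. Thus $\cS$ records each agent's expected valuations, $\cG$ records their distribution in the population, $\cS$ also records each agent's beliefs about this distribution and her valuations contingent on it, and so on. Our benchmark is
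\[
W^*=E\max_kE[w_k\mid\cG]\le\WFB .
\]

Given positive numbers $B_n$, call a sequence of mechanisms \emph{admissible} if its $n$th member is an anonymous, balanced $n$-agent mechanism with budget $B_n$ that is solvable in every $n$-agent economy.

\begin{theorem}\label{main}
Fix $m\ge2$ and positive numbers $B_n$.
\begin{enumerate}
\item[(i)] If $nB_n\to\infty$, there is one admissible sequence of mechanisms whose equilibrium welfare converges to $W^*$ in the sample economies of every environment.
\item[(ii)] In the $n$-agent sample economy of a dominated environment, every mechanism has an equilibrium with welfare at most $W^*+\sqrt{m/4n}$.
\item[(iii)] If $\liminf nB_n<\infty$, there is a private-values environment with three types in which the following holds. For every sequence of mechanisms with budgets $B_n$, and every choice of equilibria, the lower limit of welfare is strictly below $W^*$.
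\end{enumerate}
\end{theorem}

The mechanisms in (ii) and (iii) may depend on the environment and need not be balanced.

Call an environment \emph{revealing} if every Borel subset of $\Theta$ agrees with a set in $\cG$ up to a $\pi$-null set. The next result shows that this is the typical case.

\begin{proposition}\label{generic}
\begin{enumerate}
\item[(a)] If the environment is revealing or has private values, then $W^*=\WFB$.
\item[(b)] The environment is revealing if the distribution of $\F v$ under $\mu_\theta$ is different for different $\theta$.
\item[(c)] Fix any $(T,\Theta,P)$ such that $\theta\mapsto\mu_\theta$ is injective. The payoff functions that make the environment revealing form a dense $G_\delta$ set for the supremum metric.
\end{enumerate}
\end{proposition}

The hypothesis in (c) says only that the state contains nothing that the population as a whole does not know.

The construction is not tied to utilitarianism. Let $\lambda_\theta\in\Delta([-1,1]^m)$ be the distribution of $v(t,\theta)$ under $\mu_\theta$. This is the profile of preferences that the population would have if it knew the state. A \emph{social choice rule} is a Borel map $\Gamma:\Delta([-1,1]^m)\to\Delta([m])$.

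\begin{theorem}\label{anyrule}
Let $\Gamma$ be a social choice rule and let $nB_n\to\infty$. There is one admissible sequence of mechanisms with the following property. In every environment that is revealing or has private values, and in which $\Gamma$ is continuous at $\lambda_\theta$ for almost every $\theta$, the equilibrium lottery satisfies $E|p-\Gamma(\lambda_\theta)|_1\to0$.
\end{theorem}

For example, plurality rule is continuous at every profile with a unique plurality winner and no mass of agents tied at the top. Theorem~\ref{anyrule} therefore delivers the choice of an informed majority with no monotonicity assumption on preferences.

Here is the intuition. Since the state is never observed, an agent can be given a strict reason to report her valuation only by letting the report move the decision. In a large group this reason has strength of order $1/n$. If the report is also used as evidence about the state, she gains a motive of the same order to distort it. A forecast of other agents' answers is different. It can be scored in money, and a stake of $K/n$ with $K$ large outweighs its effect on the decision.

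We therefore keep valuations out of the main decision. They move the lottery slightly, and otherwise serve only to settle bets. To learn the average of some answer, we ask everyone to forecast it. The average forecast is biased toward the prior, so we ask everyone to forecast that bias, then the bias that remains, and so on. The sum of these average forecasts converges to the average we wanted. With this device we can learn any feature of the distribution of answers. What remains is to find questions whose answers reveal what each agent would want if she were informed.

\section{Proof of Theorems \ref{main} and \ref{anyrule}}

The proof has five steps. Steps 1 and 2 show that any decision based on a questionnaire can be implemented in every economy. Step 3 passes from sample economies to environments, Step 4 designs the questions, and Step 5 assembles the mechanisms. The proofs of the intermediate results, of Proposition~\ref{generic}, and of parts (ii) and (iii) of Theorem~\ref{main} are in the Appendix.

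\step{Terminology and Notation.}
Write $\sm(z)_k=e^{z_k}/\sum_le^{z_l}$, and let $\clip$ be coordinatewise projection onto $[-1,1]$. A \emph{statistic} of $d$ answers is a function of $\nu\in\Delta([-1,1]^d)$ that is a polynomial in finitely many moments $\int x^\alpha d\nu$. We apply it to distributions of longer answer vectors through their first $d$ coordinates.

A \emph{questionnaire} is a list of questions $(k_d,h_d)$, $d=1,\dots,D$. Here $k_d\in\{0,\dots,m\}$, and $h_d$ is a statistic of the first $d-1$ answers with $|h_d|\le1$. The question is a \emph{forecast} if $k_d=0$ and a \emph{valuation} otherwise. In a given environment, the \emph{sincere answers} $\xi:T\to[-1,1]^D$ and their distribution $\nu_\theta$ under $\mu_\theta$ are defined recursively by
\begin{equation}\label{sincere}
\xi_d(t)=\int v_{k_d}(t,\theta)\,h_d(\nu_\theta)\,\rho_t(d\theta).
\end{equation}
A \emph{rule} is a questionnaire together with a continuous map $q:\Delta([-1,1]^D)\to\Delta([m])$. Its \emph{sincere outcome} is $Q(\theta)=q(\nu_\theta)$. A rule is \emph{shielded} if $q$ is a smooth function of the average answers to the forecast questions alone.

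Every economy is itself an environment. Take $\omega$ as the state, draw an agent $i$ uniformly, let the type be $(i,t_i)$, and let the payoff be $u^i(\omega)$. Then $\mu_\omega$ is the empirical distribution of the pairs $(i,t_i)$, and $\rho_{(i,t_i)}$ is the belief of $t_i$. So sincere answers and sincere outcomes are also defined in economies.

\step{Step 1. Forecasts recover every average.}
The first result holds with the same constant in all environments.

\begin{lemma}\label{landweber}
Let $f:T\to[-1,1]$. Define $e_j=\F\big(\A f-\sum_{l<j}\A e_l\big)$ for $j\ge0$. Then, for every $J$,
\[
E\Big(\A f-\sum_{j<J}\A e_j\Big)^2\le\frac1{J+1}.
\]
\end{lemma}

Each $e_j$ is a forecast. We can therefore replace every average that a rule uses by a sum of average forecasts.

\begin{lemma}\label{shield}
For every rule with sincere outcome $Q$ and every $\varepsilon>0$, there is a shielded rule whose sincere outcome $Q'$ satisfies $E|Q'-Q|_1\le\varepsilon$ in every environment.
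\end{lemma}

\step{Step 2. Shielded rules can be implemented.}
Fix a shielded rule and a number $0<\eta\le1/(2m)$. Each agent submits answers $x_i\in[-1,1]^D$. Let $\nu_x$ be their empirical distribution and $\bar x_d$ the average answer to question $d$. Give question $d$ the stake
\[
a_d=\frac1{\eta n}\quad\text{if }k_d=0,\qquad a_d=\frac{\eta^d}n\quad\text{if }k_d\ne0 .
\]
Let $\one_k$ be the $k$th unit vector and $\one$ the vector of ones. The lottery, the charges and the transfers are
\begin{align}
p(x)&=(1-2m\eta)\,q(\nu_x)+2\eta\one+\sum_{d:\,k_d\ne0}\eta^d\,\bar x_d\,h_d(\nu_x)\Big(\one_{k_d}-\frac{\one}m\Big),\label{lottery}\\
c_i(x)&=\sum_{d:\,k_d=0}\frac{a_d}2\big(x_{id}-h_d(\nu_x)\big)^2+\sum_{d:\,k_d\ne0}\frac{a_d}2x_{id}^2,\label{charge}\\
\tau_i(x)&=-c_i(x)+\frac1n\sum_jc_j(x).\notag
\end{align}
A forecast is scored by squared error. A valuation is a vote for or against $k_d$, contingent on $h_d$ and bought at quadratic cost. Since $\sum_d\eta^d\le2\eta$, the vector $p(x)$ is a lottery. The mechanism is anonymous and balanced. It has budget $2D/(\eta n)$, because every $c_i$ lies between zero and this number.

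\begin{proposition}\label{incentives}
There are $\eta_0,C>0$, depending only on $m$ and the shielded rule, with the following property. If $\eta\le\eta_0$ and $n\ge\eta^{-D-2}$, the mechanism is solvable in every $n$-agent economy, and its equilibrium lottery satisfies $|p-Q(\omega)|_1\le C\eta$ at every $\omega$.
\end{proposition}

The reason is that every side effect of an answer is smaller than its stake by a factor of order $\eta$. Combining Proposition~\ref{incentives} with Lemma~\ref{shield} gives a result that needs neither independence nor symmetry of the prior.

\begin{corollary}\label{everyrule}
For every rule and every $\varepsilon>0$ there is a $K$ with the following property. For each $n\ge K$ there is an anonymous, balanced mechanism with budget $K/n$ that, in every $n$-agent economy, is solvable and satisfies $E|p-Q(\omega)|_1\le\varepsilon$.
\end{corollary}

\step{Step 3. Sample economies are close to their environment.}
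Let $Q^{(n)}(\omega)$ be the sincere outcome of a rule in the $n$-agent sample economy, and $Q(\theta)$ its sincere outcome in the environment.

\begin{lemma}\label{lln}
For every rule, $E|Q^{(n)}(\omega)-Q(\theta)|_1\to0$ uniformly over environments.
\end{lemma}

\step{Step 4. Questions that reveal informed preferences.}
Define formal \emph{type expressions} and \emph{state expressions} by the following clauses. The constant $1$ is an expression of each kind. A product of two expressions of one kind is an expression of that kind. If $f$ is a type expression, then $\A f$ is a state expression. If $h$ is a state expression and $0\le k\le m$, then $\F(v_kh)$ is a type expression. There are countably many expressions. In each environment they define functions bounded by one.

\begin{lemma}\label{generate}
In every environment, the type expressions generate $\cS$ and the state expressions generate $\cG$.
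\end{lemma}

Any finite set of expressions can be evaluated by a questionnaire. Include one question for each subexpression of the form $\F(v_kh)$, placing inner ones first. Under sincere answers, each type expression is then a monomial in the answers, and each state expression is a product of moments of $\nu_\theta$.

Enumerate the state expressions as $g_1=1,g_2,g_3,\dots$. For $r\ge1$, take a questionnaire that contains the questions $\F(v_0g_ag_b)$ and $\F(v_kg_a)$ for all $a,b\le r$ and $k\in[m]$. From an answer vector $x$, read off the $r\times r$ matrix of answers of the first kind, and let $\Sigma(x)$ be the nearest symmetric positive semidefinite matrix in Frobenius norm. Let $b_k(x)\in\R^r$ be the vector of answers of the second kind for alternative $k$. Let $g(\nu)\in\R^r$ be the vector of statistics that evaluates $(g_1,\dots,g_r)$. Define the continuous functions
\[
\beta_k(x)=\big(\Sigma(x)+I/r\big)^{-1}b_k(x),\qquad V^r_k(x,\nu)=\beta_k(x)\cdot g(\nu),
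\]
and put $v^r(t,\theta)=V^r(\xi(t),\nu_\theta)$. In words, we run a ridge regression of each agent's valuations on $r$ features of the population, using her own beliefs. We then evaluate the fitted function at the features that were realized.

\begin{lemma}\label{ridge}
In every environment, $v^r$ converges in $L^2(P)$ to a function $v^*$ with $E[v^*\mid\cG]=E[v\mid\cG]$. If the environment is revealing or has private values, then $v^*=v$ almost surely.
\end{lemma}

\step{Step 5. Completion of the proofs.}
Consider any sequence of rules, with sincere outcomes $Q_1,Q_2,\dots$. Apply Corollary~\ref{everyrule} and Lemma~\ref{lln} to the $r$th rule with error $1/r$. Let $K_r$ be large enough for both conclusions to hold when $n\ge K_r$. Let $r(n)$ be the largest $r\le n$ with $K_r\le\min(n,nB_n)$. Since $nB_n\to\infty$, it is defined for all large $n$ and tends to infinity.

With $n$ agents, use the mechanism of Corollary~\ref{everyrule} for rule $r(n)$. For the finitely many other $n$, use a mechanism with a single message and no transfers. This sequence is admissible, and in the sample economies of every environment
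\begin{equation}\label{diag}
E|p-Q_{r(n)}(\theta)|_1\le2/r(n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let the $r$th rule consist of the $r$th questionnaire of Step 4 and
\[
q_r(\nu)=\sm\Big(r\int V^r(x,\nu)\,\nu(dx)\Big).
\]
Its sincere outcome is $Q_r=\sm(rY_r)$, where $Y_r=E[v^r\mid\theta]$. Explicitly, $Y_{r,k}=\sum_{a\le r}\A(\beta_{k,a}\circ\xi)\,g_a$, which is $\cG$-measurable by Lemma~\ref{generate} and \eqref{C1}. Hence $Y_r=E[v^r\mid\cG]$. By Lemma~\ref{ridge}, $\delta_r:=E|Y_r-Y|_\infty\to0$, where $Y=E[v\mid\cG]$.

Since entropy on $[m]$ is at most $\log m$, every $z\in\R^m$ satisfies $z\cdot\sm(rz)\ge\max_kz_k-(\log m)/r$. As $Q_r$ is $\cG$-measurable,
\begin{equation}\label{regret}
E\max_kY_k\ \ge\ E[Y\cdot Q_r]=E[v\cdot Q_r]\ \ge\ E\max_kY_k-2\delta_r-\frac{\log m}r .
\end{equation}
Adding $E[\frac1m\sum_lu_l]$ throughout shows that $E[u\cdot Q_r]\to W^*$. By \eqref{diag}, equilibrium welfare differs from $E[u\cdot Q_{r(n)}]$ by at most $2/r(n)$.
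\end{proof}

\begin{proof}[Proof of Theorem \ref{anyrule}]
Give the compact space $\Delta([-1,1]^m)$ the Wasserstein distance $d_W$. Take a finite continuous partition of unity $(\phi_j)$ subordinate to balls of radius $1/r$ with centers $\lambda_j$, and put $\Gamma_r=\sum_j\phi_j\Gamma(\lambda_j)$. Then $\Gamma_r$ is continuous. Moreover $\Gamma_r(\lambda^r)\to\Gamma(\lambda)$ whenever $\lambda^r\to\lambda$ and $\Gamma$ is continuous at $\lambda$.

Let $q_r(\nu)$ be $\Gamma_r$ applied to the distribution of $\clip V^r(x,\nu)$ under $x\sim\nu$. This is continuous in $\nu$. The sincere outcome is $\Gamma_r(\lambda^r_\theta)$, where $\lambda^r_\theta$ is the distribution of $\clip v^r(t,\theta)$ under $\mu_\theta$. By Lemma~\ref{ridge},
\[
E\,d_W(\lambda^r_\theta,\lambda_\theta)\le E|v^r-v|_2\to0 .
\]
Hence $\Gamma_r(\lambda_\theta^r)\to\Gamma(\lambda_\theta)$ in probability, and so in $L^1$. Now apply \eqref{diag}.
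\end{proof}

\section{Discussion}

One sequence of mechanisms, with balanced and vanishing transfers, guarantees as much in the limit as any mechanism designed for the environment at hand. The following example shows why summing valuations is not enough, and why the benchmark is sometimes below the first best.

\begin{example}\label{ex}
Let $\theta=\pm1$ with equal probability. Let $t=\theta$ with probability $3/4$, and $t=-\theta$ otherwise. There are two alternatives, with $u_1=\frac12+\frac14(\theta-at)$ and $u_2=\frac12$, where $a\in[0,1]$. Agents who receive good news about alternative 1 are thus the ones who gain less from it.

We have $w_1-w_2=\frac14(1-\frac a2)\theta$, so alternative 1 is efficient exactly when $\theta=1$. An agent's expected gain from it is $\frac14(\frac12-a)t$, whose population average is $\frac18(\frac12-a)\theta$. If $a>1/2$, adding up these sincere valuations selects the wrong alternative with probability tending to one. By Proposition~\ref{generic}(b), our mechanism selects the right one with probability tending to one for every $a\ne1/2$.

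If $a=1/2$, both types are indifferent and $\cG$ is trivial. Then $W^*=1/2$ while $\WFB=19/32$, and by Theorem~\ref{main}(ii) no mechanism can guarantee to close the gap.
\end{example}

We now consider how far the assumptions can be relaxed.

First, conditional independence is used only to identify the benchmark. With private values it can be dropped. Consider any economy in which $u^i$ depends only on $t_i$, viewed as an environment. The proof of Lemma~\ref{ridge} gives $E|v^r-v|_2^2\le m/r$. By \eqref{regret} and Corollary~\ref{everyrule}, the mechanism of Theorem~\ref{main}(i) then loses at most $2\sqrt{m/r}+(1+\log m)/r$ per capita relative to the ex post optimum, where $r=r(n)$. This bound is uniform over all correlated and asymmetric priors.

Second, a minority cannot upset the outcome. In the mechanism of Step 2, let a fixed set of at most $\eta n$ agents send arbitrary messages, coordinated and dependent on $\omega$. Let the others allow for this when they eliminate messages. Changing $\eta n$ messages moves every statistic by at most a constant times $\eta$. By \eqref{foc} below and induction on $d$, after $d$ rounds the others' first $d$ answers are within a constant times $\eta$ of the sincere ones. So the bound on the lottery in Proposition~\ref{incentives} survives with a larger $C$. We claim nothing about collusion that involves most of the group.

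Third, Eguia et al.\ (2023) point out that aggregating willingness to pay favors agents with a low marginal utility of money. Theorem~\ref{anyrule} shows that using transfers does not commit the group to this criterion. It can choose a rule $\Gamma$ that is invariant to rescaling any agent's valuations, such as plurality, the Borda count, or utilitarianism with normalized ranges.

Some limitations remain. Participation is compulsory, as in QTM. Lemma~\ref{landweber} needs a common prior, because it uses the fact that $\A$ and $\F$ are adjoint. The questionnaires are long, the constants $K_r$ are enormous, and the questions demand detailed higher-order beliefs. Convergence in Theorems~\ref{main} and~\ref{anyrule} is pointwise in the environment, and we give no rate. Finding short questionnaires with good rates for natural classes of environments is an open problem.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{landweber}]
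The maps $\A:L^2(\mu)\to L^2(\pi)$ and $\F:L^2(\pi)\to L^2(\mu)$ are conditional expectations. They are contractions, and they are adjoint, since both $\langle\A f,h\rangle$ and $\langle f,\F h\rangle$ equal $E[f(t)h(\theta)]$. Put $f_j=f-\sum_{l<j}e_l$, so that $f_{j+1}=f_j-\F\A f_j$. Then
\[
\|f_{j+1}\|^2=\|f_j\|^2-2\|\A f_j\|^2+\|\F\A f_j\|^2\le\|f_j\|^2-\|\A f_j\|^2 .
\]
Hence $\sum_j\|\A f_j\|^2\le\|f\|^2\le1$. Also $\A f_{j+1}=(I-\A\F)\A f_j$ and $0\le\A\F\le I$, so $\|\A f_j\|$ is nonincreasing in $j$. Therefore $(J+1)\|\A f_J\|^2\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{shield}]
Statistics form an algebra of continuous functions on the compact space $\Delta([-1,1]^D)$. It contains the constants and separates points, so it is uniformly dense by the Stone--Weierstrass theorem. Approximate each $\log(q_k+\delta)$ by a statistic, with $\delta$ small. This gives a vector $M(\nu)\in[-1,1]^N$ of moments and a polynomial map $\Psi$ such that
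\[
|\sm\Psi(M(\nu))-q(\nu)|_1\le\varepsilon/2\quad\text{for all }\nu .
\]
Let $\chi:\R^N\to\R^N$ be smooth, bounded, Lipschitz, and equal to the identity on $[-1,1]^N$. Then $\psi=\sm\circ\,\Psi\circ\chi$ is smooth. It is Lipschitz for the $\ell^1$ norms, say with constant $\Lambda$.

For each moment $\int x^\alpha d\nu$ in $M$, append $J$ forecast questions with answers $y_{\alpha,0},\dots,y_{\alpha,J-1}$. The statistic for $y_{\alpha,j}$ is
\[
2^{-j}\Big(\int x^\alpha d\nu-\sum_{l<j}2^l\int y_{\alpha,l}\,d\nu\Big),
\]
which is bounded by one. By induction on $j$, the sincere answer is $2^{-j}e_j$, where $e_j$ is as in Lemma~\ref{landweber} with $f=\xi^\alpha$.

Let $q'(\nu)$ be $\psi$ applied to the vector with coordinates $\sum_{j<J}2^j\int y_{\alpha,j}\,d\nu$. This rule is shielded. By Lemma~\ref{landweber}, $E|Q'-Q|_1\le\varepsilon/2+\Lambda N/\sqrt{J+1}$ in every environment. Choose $J$ large.
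\end{proof}

\begin{proof}[Proof of Proposition \ref{incentives}]
Constants $C$ depend only on $m$ and the rule. Write $O(z)$ for a function of $(x,\omega)$ that, for each $\omega$, is bounded by $Cz$ and is $Cz$-Lipschitz in $x$ for the norm $\|x\|_\infty=\max_{j,d}|x_{jd}|$. A product of $O(z)$ and $O(z')$ is $O(zz')$. If $s$ is a smooth function of finitely many moments, the chain rule gives
\[
s(\nu_x)=O(1),\qquad \partial s(\nu_x)/\partial x_{id}=O(1/n).
\]

\emph{Marginal payoffs.} Define $v^i_k$ from $u^i$ as in Section~\ref{sec:model}. Up to a term that does not depend on $x$, agent $i$'s payoff is
\[
U_i=(1-2m\eta)\,u^i\cdot q(\nu_x)+\sum_{d':\,k_{d'}\ne0}\eta^{d'}\bar x_{d'}h_{d'}(\nu_x)v^i_{k_{d'}}-c_i+\frac1n\sum_jc_j .
\]
We differentiate the four terms with respect to $x_{id}$.
\begin{itemize}
\item The first gives $O(1/n)$ if $d$ is a forecast. It gives zero if $d$ is a valuation, because the rule is shielded.
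\item The second gives $a_dv^i_{k_d}h_d(\nu_x)$ if $d$ is a valuation, plus $O(\eta^{d+1}/n)$ for questions of either kind. Here we use that $h_{d'}$ depends on $x_{id}$ only if $d'>d$.
\item The third gives $a_d(h_d(\nu_x)-x_{id})$ for a forecast and $-a_dx_{id}$ for a valuation, plus $O(1/(\eta n^2))$.
\item The fourth is a sum of statistics with coefficients $a_{d'}\le1/(\eta n)$, so it gives $O(1/(\eta n^2))$.
\end{itemize}
After division by $a_d$, the error terms are $O(\eta+1/n)$ for a forecast and $O(\eta+\eta^{-d-1}/n)$ for a valuation. Since $n\ge\eta^{-D-2}$, both are $O(\eta)$. Recalling that $v^i_0=1$, we obtain
\[
\frac{\partial U_i}{\partial x_{id}}=a_d\big(G_{id}(x,\omega)-x_{id}\big),\qquad G_{id}=v^i_{k_d}(\omega)\,h_d(\nu_x)+O(\eta).
\]
Best responses to any conjecture exist, by compactness and continuity. The first-order conditions on $[-1,1]^D$ show that every best response satisfies
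\begin{equation}\label{foc}
x_{id}=\clip E\,G_{id}(x_i,x_{-i},\omega)\quad\text{for all }d,
\end{equation}
where the expectation is taken under the conjecture.

\emph{A contraction.} Choose $L\ge1$ such that each $h_d(\nu_x)$ is $L$-Lipschitz for $\|\cdot\|_\infty$. Put $\|x\|_*=\max_{j,d}(4L)^{-d}|x_{jd}|$, and use the same norm for single messages. Since $h_d$ depends only on earlier answers,
\begin{equation}\label{contract}
(4L)^{-d}|G_{id}(x,\omega)-G_{id}(x',\omega)|\le\Big(\frac14+C\eta(4L)^D\Big)\|x-x'\|_*\le\frac13\|x-x'\|_*
\end{equation}
when $\eta_0$ is small enough. The Borel pure strategy profiles form a complete metric space under the supremum of $\|\cdot\|_*$ over agents and types. On this space define
\[
(\Phi\sigma)_{id}(t_i)=\clip E\big[G_{id}(\sigma_1(t_1),\dots,\sigma_n(t_n),\omega)\mid t_i\big].
\]
By \eqref{contract}, $\Phi$ is a contraction with modulus $1/3$. Let $\sigma^*$ be its fixed point.

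\emph{Solvability.} Suppose that, under a conjecture of $t_i$, we have $\|x_j-\sigma^*_j(t_j)\|_*\le\gamma$ almost surely for all $j\ne i$. Let $x_i$ be a best response, and let $\gamma_i=\|x_i-\sigma_i^*(t_i)\|_*$. Compare \eqref{foc} with the fixed point equation, taking both expectations under the conjecture. By \eqref{contract}, $\gamma_i\le\frac13\max(\gamma,\gamma_i)$, and so
\begin{equation}\label{third}
\gamma_i\le\gamma/3 .
\end{equation}
With $\gamma=0$, this shows that $\sigma_i^*(t_i)$ is the only best response to $\sigma^*_{-i}$. Thus $\sigma^*$ is a strict equilibrium and survives every round of elimination. By \eqref{third} and induction, all messages that survive $\ell$ rounds lie within $2\cdot3^{-\ell}$ of $\sigma^*$. So no other message is rationalizable.

Now take any equilibrium, and let $\gamma$ be the essential supremum of $\max_j\|x_j-\sigma^*_j(t_j)\|_*$. Then \eqref{third} applies to almost every type. It gives $\gamma\le\gamma/3$, so $\gamma=0$.

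\emph{The outcome.} By \eqref{sincere}, the sincere profile $\xi$ is within $C\eta$ of $\Phi\xi$. It is therefore within $\frac32C\eta$ of $\sigma^*$. Finally, $q(\nu_x)$ is Lipschitz in $x$, and $|p(x)-q(\nu_x)|_1\le C\eta$ by \eqref{lottery}. This proves the bound on the lottery.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lln}]
Let $\xi^{(n)}$ be the sincere answers in the sample economy, and $\nu^{(n)}_\omega$ their empirical distribution. We show by induction on $d$ that each statistic $s$ of $d$ answers satisfies
\[
E|s(\nu^{(n)}_\omega)-s(\nu_\theta)|\le C_s/\sqrt n,
\]
with $C_s$ independent of the environment. For $d=0$ there is nothing to prove.

Assume the claim for $d-1$. For every $d'\le d$,
\[
\xi^{(n)}_{d'}(i,t_i)-\xi_{d'}(t_i)=E\big[v_{k_{d'}}(t_i,\theta)\big(h_{d'}(\nu^{(n)}_\omega)-h_{d'}(\nu_\theta)\big)\mid t_i\big],
\]
which has $L^1$ norm at most $C/\sqrt n$. So a moment of the first $d$ answers under $\nu_\omega^{(n)}$ is within $C/\sqrt n$ in $L^1$ of $\frac1n\sum_i\xi(t_i)^\alpha$. Given $\theta$, this is an average of independent variables bounded by one, whose mean is the corresponding moment of $\nu_\theta$. The claim for $d$ follows, because a statistic is a Lipschitz function of its moments.

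The lemma follows because each coordinate of $q$ is a uniform limit of statistics.
\end{proof}

The next three proofs use the following standard result.

\begin{mct}
Let $\mathcal H$ be a vector space of bounded functions that contains the constants and is closed under bounded pointwise limits. If $\mathcal H$ contains a family that is closed under products, then it contains every bounded function measurable for the $\sigma$-algebra generated by that family.
\end{mct}

\begin{proof}[Proof of Lemma \ref{generate}]
Let $\cS'$ and $\cG'$ be the $\sigma$-algebras generated by the expressions. Induction on the length of an expression, using \eqref{C1} and \eqref{C2}, gives $\cS'\subseteq\cS$ and $\cG'\subseteq\cG$.

The bounded Borel functions $f$ for which $\A f$ is $\cG'$-measurable form a space as in the Monotone Class Theorem, and this space contains the type expressions. Hence $(\cS',\cG')$ satisfies \eqref{C1}. The same argument, applied to the functions $h$ for which every $\F(v_kh)$ is $\cS'$-measurable, gives \eqref{C2}. Minimality of $(\cS,\cG)$ yields the reverse inclusions.
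\end{proof}

\begin{proof}[Proof of Lemma \ref{ridge}]
Fix $k$ and $t$, and work in $L^2(\rho_t)$. Let $v^\circ$ be the projection of $v_k(t,\cdot)$ onto the closed span of $g_1,g_2,\dots$. Under sincere answers, $\Sigma$ is the Gram matrix of $g_1,\dots,g_r$, and $b_k$ is the vector of their inner products with $v_k(t,\cdot)$, or equivalently with $v^\circ$. Hence $\beta_k(\xi(t))$ minimizes
\begin{equation}\label{objective}
\Big\|v^\circ-\sum_{a\le r}\beta_ag_a\Big\|^2+\frac{|\beta|_2^2}r\qquad\text{over }\beta\in\R^r .
\end{equation}
The minimum is at most one, as $\beta=0$ shows. It tends to zero, because any fixed finite combination of the $g_a$ is available for large $r$ at a vanishing penalty. So $\|v^r_k(t,\cdot)-v^\circ\|$ is at most one and tends to zero, for every $t$.

Integrating over $t$ and using dominated convergence, we find that $(v^r)$ is Cauchy in $L^2(P)$. Call its limit $v^*$. Since $v_k(t,\cdot)-v^\circ$ is orthogonal to every $g_a$, dominated convergence also gives
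\begin{equation}\label{orth}
E\big[(v_k-v_k^*)f(t)h(\theta)\big]=0
\end{equation}
for every bounded Borel $f$ and every $h=g_a$. By Lemma~\ref{generate} and the Monotone Class Theorem, \eqref{orth} holds for all bounded $\cG$-measurable $h$. Taking $f=1$ gives $E[v^*\mid\cG]=E[v\mid\cG]$.

In a revealing environment, \eqref{orth} holds for all bounded Borel $f$ and $h$, so $v^*=v$. With private values, $v_k(t,\cdot)$ is a multiple of $g_1=1$. The choice $\beta=(v_k(t),0,\dots,0)$ then bounds \eqref{objective} by $1/r$, so $E|v^r-v|_2^2\le m/r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
(a) In a revealing environment, $E[w\mid\cG]=w$ almost surely. With private values, $v_k=\F v_k$ is $\cS$-measurable, so $w_k-w_l=\A v_k-\A v_l$ is $\cG$-measurable. In both cases an optimal alternative can be chosen $\cG$-measurably up to a null set.

(b) By \eqref{C1} and \eqref{C2}, the map that sends $\theta$ to the distribution of $\F v$ under $\mu_\theta$ is $\cG$-measurable. It is injective by hypothesis. An injective Borel map between standard Borel spaces sends Borel sets to Borel sets (Kechris 1995, Theorem 15.1). Every Borel subset of $\Theta$ is thus the preimage of a Borel set, and lies in $\cG$.

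(c) Fix a countable family that generates the Borel sets of $\Theta$. By Lemma~\ref{generate} and the Monotone Class Theorem, the span of the state expressions is dense in $L^1(\cG,\pi)$. So the environment is revealing if and only if the indicator of each set in the family is at $L^1$ distance less than $1/j$ from this span, for every $j$. Each of these countably many conditions is open, because every expression depends continuously on $u$ in the supremum norm. This proves the $G_\delta$ property.

For density, take any $u$ and a small $\varepsilon>0$. After changing $u$ by at most $\varepsilon$, we may assume that its coordinates lie in $[\varepsilon,1-\varepsilon]$. Let $\iota:T\to[0,1/2]$ be a Borel injection, and put
\[
b=\F(u_1-u_2),\qquad b'=\varepsilon\big(\lfloor b/\varepsilon\rfloor+\iota\big).
\]
Then $b'$ is injective and $|b'-b|\le\varepsilon$. Add $b'(t)-b(t)$ to $u_1(t,\theta)$. For the new payoff function $\F v_1-\F v_2=b'$, so $\F v$ is injective on $T$. By the theorem quoted in (b), distinct measures $\mu_\theta$ induce distinct distributions of $\F v$. Hence (b) applies.
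\end{proof}

For the remaining two proofs, note that each coordinate of $\frac1n\sum_iu(t_i,\theta)$ has mean $w_k(\theta)$ and variance at most $1/4n$ given $\theta$. Hence, for any mechanism and any strategies,
\begin{equation}\label{sampling}
\big|\,\text{welfare}-E[w(\theta)\cdot p]\,\big|\le\sqrt{m/4n}.
\end{equation}
We also use Theorem 3.1 of Balder (1988), in the following form.

\begin{balder}
Consider a Bayesian game with finitely many players, measurable type spaces and compact metric action spaces. Let payoffs be bounded, jointly measurable, and continuous in the action profile. If the prior is absolutely continuous with respect to the product of its marginals, then there is a profile of behavioral strategies from which no player has a profitable ex ante deviation.
\end{balder}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Fix a mechanism. Consider the coarser game in which each type space is $(T,\cS)$ and $u(t_i,\theta)$ is replaced by its conditional expectation given $\cS^{\otimes n}$. Profiles of $\cS$-measurable strategies have the same ex ante payoffs in the two games. Since the environment is dominated, the prior $\int\mu_\theta^{\otimes n}\,\pi(d\theta)$ is absolutely continuous with respect to $\mu^{\otimes n}$. By Balder's Theorem, there is a profile $\sigma$ of $\cS$-measurable strategies from which no $\cS$-measurable deviation is profitable.

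Given $\theta$, the messages are independent, with distributions $\int\sigma_j(\cdot\mid t)\,\mu_\theta(dt)$. These are $\cG$-measurable in $\theta$ by \eqref{C1}. So if agent $i$ sends $x_i$, the expected lottery $\bar p(x_i,\theta)$ and her expected transfer $\bar\tau(x_i,\theta)$ are $\cG$-measurable in $\theta$ and continuous in $x_i$. Up to a term that does not depend on $x_i$, the payoff of type $t$ is
\[
\Pi(x_i,t)=\sum_{k=1}^m\F\big(v_k\,\bar p_k(x_i,\cdot)\big)(t)+\F\big(\bar\tau(x_i,\cdot)\big)(t).
\]
This is continuous in $x_i$, and it is $\cS$-measurable in $t$ by \eqref{C2}.

Fix $\varepsilon>0$ and a dense sequence of messages. Let each type send the first message in the sequence that is within $\varepsilon$ of optimal for $\Pi$. This deviation is $\cS$-measurable, so it is not profitable. Letting $\varepsilon\to0$ shows that $\sigma_i$ attains $\max\Pi(\cdot,t)$ for almost every $t$. Thus $\sigma$ is an equilibrium of the original game.

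In this equilibrium $E[p\mid\theta]$ is $\cG$-measurable. Therefore
\[
E[w\cdot p]=E\big[E[w\mid\cG]\cdot E[p\mid\theta]\big]\le W^*,
\]
and \eqref{sampling} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $\kappa=\liminf nB_n$. Take $\Theta=(0,1)$ and three types $H,L,O$, with probabilities $\theta/2$, $(1-\theta)/2$ and $1/2$. Let $u_k=1/2$ for all $k\ge2$, and let $u_1$ equal $1$, $3/4$ and $1/8$ for the three types. Then $w_1-w_2=(\theta-\frac12)/8$, and $W^*=\WFB$ by Proposition~\ref{generic}(a).

Choose a smooth probability density $\varphi$ with compact support in $(0,1)$ and $\varphi(1/2)>4\kappa$. Let $\pi$ have density proportional to $\varphi(\theta)/(1-\theta)$. The posterior density of type $L$ is then $\varphi$.

Fix a mechanism with budget $B_n$ and an equilibrium. Let $z(t_1,\dots,t_n)$ be the probability that alternative 1 is chosen, and put
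\[
Z_n(\theta)=E[z\mid\theta],\qquad I_i(\theta)=E\big[z(H,t_{-i})-z(L,t_{-i})\mid\theta\big].
\]
Differentiating the product measure gives $Z_n'=\frac12\sum_iI_i$. Type $L$ of agent $i$ could imitate type $H$, at a monetary cost of at most $2B_n$. Since she does not gain by doing so, $\frac14\int I_i\varphi\le2B_n$. Summing over $i$ and integrating by parts,
\begin{equation}\label{parts}
-\int_0^1Z_n\varphi'\,d\theta=\int_0^1Z_n'\varphi\,d\theta\le4nB_n .
\end{equation}

Suppose that the lower limit of welfare is at least $\WFB$. By \eqref{sampling},
\[
\int|\theta-\tfrac12|\,\big|Z_n(\theta)-1_{\{\theta>1/2\}}\big|\,\pi(d\theta)\to0 ,
\]
so $Z_n\to1_{\{\theta>1/2\}}$ in $\pi$-measure. Since $\varphi'$ vanishes wherever $\varphi$ does, the measure $|\varphi'|\,d\theta$ is absolutely continuous with respect to $\pi$. The left side of \eqref{parts} therefore converges to $-\int_{1/2}^1\varphi'=\varphi(1/2)>4\kappa$. This contradicts \eqref{parts} along a subsequence on which $nB_n\to\kappa$.
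\end{proof}

\end{document}
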